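\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OK}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Mbar}{\overline{M}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Frob}{Frob}

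\title[The Eisenstein rank via a determinant]{The rank of Mazur's Eisenstein Hecke algebra via a determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F33; Secondary 11F80}

\begin{document}

\begin{abstract}
Let $p \geq 5$ be a prime dividing $N-1$, where $N$ is prime. Theorems of Merel and Lecouturier decide whether the $p$-adic Eisenstein Hecke algebra of weight $2$ and level $N$ has rank $2$ or $3$ from the order of vanishing of a zeta element. Lang, M\"uller and Palvannan reproved these theorems, and they determined the Galois orbits of residually Eisenstein newforms of level $N^2$ in the first case where the pattern breaks. We give a short proof of all three results. It expresses $L(-1,\chi^2)$, up to a $p$-adic unit, as the determinant of one Hecke operator of level $N$. No freeness theorem or deformation ring is needed.
\end{abstract}

\maketitle

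\section{Introduction}\label{sec:intro}

Fix primes $N, p \geq 5$ with $N \equiv 1 \bmod p$. Mazur proved that the Eisenstein series of weight $2$ and level $\Gamma_0(N)$ is then congruent modulo $p$ to a cusp form \cite{Mazur}. These congruences are recorded by a local factor $\TT(N)$ of the Hecke algebra of $M_2(\Gamma_0(N);\Z_p)$, and he raised the problem of determining its $\Z_p$-rank $r$ \cite[p.~140]{Mazur}. The problem has been approached through modular symbols by Merel \cite{Merel} and Lecouturier \cite{Lecouturier}, through Galois deformations by Calegari--Emerton \cite{CE} and Wake--Wang-Erickson \cite{WWE}, and through forms of level $N^2$ by Lang--M\"uller--Palvannan \cite{LMP}.

For small $r$ the answer can be phrased, following Calegari and Venkatesh \cite[\S 1.5]{WWE}, in terms of the element
\[
\zeta \coloneqq -\frac{N}{2}\sum_{i=1}^{N-1} B_2(i/N)\,[i] \in \Z_{(p)}[(\Z/N\Z)^\times], \qquad B_2(X) = X^2-X+\tfrac16.
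\]
Let $\bar\zeta$ be its image in $\F_p[(\Z/N\Z)^\times]$, let $\mathcal{I}$ be the augmentation ideal of that ring, and put $\ord(\bar\zeta) \coloneqq \sup\{m : \bar\zeta \in \mathcal{I}^m\}$. We prove the three main theorems of \cite{LMP}. The first two originate in \cite[Th\'eor\`eme 2]{Merel} and \cite[Theorem 1.2]{Lecouturier}.

\begin{theoremA}[Merel's criterion]\label{thmA}
The rank $r$ equals $2$ exactly when $\ord(\bar\zeta) = 1$.
\end{theoremA}

\begin{theoremA}[Lecouturier's criterion]\label{thmB}
The rank $r$ equals $3$ exactly when $\ord(\bar\zeta) = 2$.
\end{theoremA}

At the next step the pattern can break \cite[Table 1]{WWE}, and the third theorem describes what happens when it does. Let $\pp$ be the maximal ideal of $\overline{\Z}_p$, and let $p^s$ be the largest power of $p$ dividing $N-1$. Call a newform $f$ \emph{Eisenstein modulo $\pp$} if $a_\ell(f) \equiv 1+\ell \bmod \pp$ for every prime $\ell \neq N$. Let $\FF$ be the set of such newforms of weight $2$ and level $\Gamma_0(N^2)$. Let $\FF_t$ consist of those $F \in \FF$ for which the inertia group at $N$ has image of order $p^t$ in the $p$-adic Galois representation of $F$.

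\begin{theoremA}[Lang--M\"uller--Palvannan]\label{thmC}
Assume that one, but not both, of $r-1$ and $\ord(\bar\zeta)$ is $3$. Then $\FF$ consists of exactly $s$ orbits under $G_{\Q_p}$, namely $\FF_1, \dots, \FF_s$. For $F \in \FF_t$, the Hecke field $\Q_p(F)$ is a totally ramified extension of $\Q_p$ of degree $\frac12(p-1)p^{t-1}(r-2)$.
\end{theoremA}

\subsection{Summary of proof techniques}
Take a character $\chi \neq 1$ modulo $N$ of $p$-power order, and let $v$ be the valuation of $\Q(\chi)$ at $p$, with value group $\Z$. Mazur's work provides an operator $\eta = \sum c_nT_n$, with $c_n \in \Z$, which together with $p$ generates the Eisenstein maximal ideal. We study
\[
\eta_\chi \coloneqq \sum c_n\,\chi(n)^{-1}T_n \quad \text{acting on } M_2(N,\chi^2).
\]
Let $x$ be its eigenvalue on the Eisenstein series with constant term $\frac12L(-1,\chi^2)$, and let $Q_\chi$ be its characteristic polynomial on cusp forms. A few lines of linear algebra give $v(x) = 1$ and the \emph{determinant formula}
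\[
v\bigl(L(-1,\chi^2)\bigr) = 1 + v\bigl(Q_\chi(x)\bigr).
\]
The left side detects $\ord(\bar\zeta)$. The right side detects $r$, because the first unit coefficient of $Q_\chi$ is that of $X^{r-2}$. The factors $\chi(n)^{-1}$ make $\eta_\chi$ self-adjoint, so the coefficients of $Q_\chi$ are real and have \emph{even} valuation. Hence $v(Q_\chi(x))$ is $0$ if $r=2$, is $1$ if $r = 3$, and is at least $2$ otherwise. This gives Theorems \ref{thmA} and \ref{thmB}.

\subsection{The higher rank case}
For $r \geq 4$ the constant term of $Q_\chi$ can compete with the term in $x^2$. It plays the part of the first spoiler coefficient of \cite[\S 1.2]{LMP}, and up to sign it is just the determinant of $\eta_\chi$ on $S_2(N,\chi^2)$. The hypothesis of Theorem \ref{thmC} forces its valuation to be $2$. The Newton polygon of $Q_\chi$ then gives so much ramification in $\Q_p(F)$ that the conjugates of $F$ fill up $\FF_t$.

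\subsection{A brief comparison with earlier work}
The proof in \cite{LMP} rests on a freeness theorem of Lang--Pollack--Wake \cite{LPW}, which comes from the modular representation theory of $\PGL_2(\F_N)$. It also uses an inertial pseudodeformation ring, a congruence ideal computed from residues at the $N+1$ cusps of $X_0(N^2)$, and a two-variable presentation of the Hecke algebra of level $N^2$. None of these appears here. Beyond textbook material, we quote three results from \cite{Mazur} and, for Theorem \ref{thmC} only, Carayol's theorem that the level equals the conductor. They are stated as Theorems \ref{thm:Mazur} and \ref{thm:Carayol}. In particular, Theorems \ref{thmA} and \ref{thmB} can be proved entirely in level $\Gamma_1(N)$, a possibility raised in \cite[\S 1.3]{LMP}. We do not treat the auxiliary results of \cite{LMP} on the ring structure of the Hecke algebra of level $N^2$.

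Several ideas are borrowed. From \cite{LMP} we take the contrast between an Eisenstein eigenvalue of valuation $1$ and a real subring whose uniformizer has valuation $2$, as well as the plan of proving Theorem \ref{thmC} by combining ramification with a count of forms. The passage between levels $\Gamma_1(N)$ and $\Gamma_0(N^2)$ by twisting is used in \cite{LMP2}. Proposition \ref{prop:reduction} is a variant of Carayol's lemma \cite{Carayol89}. It is also a one-character form of the freeness over the diamond operators that \cite{LMP2} attributes to unpublished work of Lecouturier, Wake and Wang-Erickson.

The divided difference of Eisenstein series in Lemma \ref{lem:x} is essentially Lecouturier's first higher Eisenstein series; see also \cite{Wake}. Its constant term yields Merel's criterion, whereas for Theorem \ref{thmB} Lecouturier computes pairings of explicit modular symbols. Finally, the principle that a constant term measures Eisenstein congruences is classical \cite{Mazur,Emerton}, and the linear algebra in Theorem \ref{thm:det} is that of the matrix-tree theorem. Our contribution is to put this principle in the form of a determinant, and to get the required parity from self-adjointness.

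\subsection{Leitfaden}
Section \ref{sec:modp} treats forms modulo $p$ and defines $\eta$. Section \ref{sec:det} proves the determinant formula. Theorems \ref{thmA} and \ref{thmB} are deduced in \S\ref{subsec:AB}, and Theorem \ref{thmC} in \S\ref{subsec:C}.

\subsection{Notation}
Fix embeddings of $\overline{\Q}$ into $\CC$ and $\overline{\Q}_p$. All modular forms have weight $2$, and $a_n(f)$ is the $n$-th Fourier coefficient of $f$ at $\infty$. Newforms are cuspidal and normalized. Put $\sigma(n) \coloneqq \sum_{d \mid n} d$. Let $H$ be the $\Z_p$-algebra of endomorphisms of $M_2(\Gamma_0(N);\Z_p)$ spanned by the $T_n$ with $N \nmid n$. Its \emph{Eisenstein ideal} $I$ is generated by the $T_n - \sigma(n)$. We set $\m \coloneqq I + pH$, so that $\TT(N) = H_\m$.

Let $\Delta$ be the quotient of $(\Z/N\Z)^\times$ of order $p^s$. We regard characters of $\Delta$ as Dirichlet characters; they are even, and trivial modulo $\pp$. For such a character $\psi$, the ring $\Z_{(p)}[\psi] \subset \CC$ is a discrete valuation ring with residue field $\F_p$. We write $M_2(N,\psi) \supset S_2(N,\psi)$ for the complex spaces of modular forms and cusp forms with character $\psi$. For $f \in M_2(N,\psi)$, $m \geq 0$ and $N \nmid n$, one has \cite[Proposition 5.3.1]{DS}
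\begin{equation}\label{eq:Hecke}
a_m(T_nf) = \sum_{d \mid (m,n)} \psi(d)\,d\;a_{mn/d^2}(f).
\end{equation}

\section{Modular forms modulo $p$}\label{sec:modp}
We show that the space of forms with character $\psi$ has the same reduction for every character $\psi$ of $\Delta$. We then choose one Hecke operator on this reduction that records $r$.

\subsection{Work of Mazur}

\begin{theorem}[Mazur]\label{thm:Mazur}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item\label{M:etale} The subcover $X_\Delta \to X_0(N)$ of $X_1(N) \to X_0(N)$ with group $\Delta$ is finite \'etale over $\Z[1/N]$ \cite[Corollary II.2.3]{Mazur}.
\item\label{M:qN} A modular form over $\F_p$ of weight $2$ and level $\Gamma_0(N)$ whose $q$-expansion lies in $\F_p[[q^N]]$ is zero \cite[Lemma II.5.9 and Proposition II.5.6]{Mazur}.
\item\label{M:principal} The ideal $I\,\TT(N)$ is principal \cite[Proposition II.16.1]{Mazur}.
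\end{enumerate}
\end{theorem}

Mazur states \ref{M:principal} for the image of $I\,\TT(N)$ in the cuspidal quotient of $\TT(N)$. The ideal maps isomorphically onto this image, since an element of $I$ that kills the cusp forms kills all forms. In \ref{M:etale} we use the model of $X_1(N)$ that classifies embeddings of $\mu_N$, on which the cusp $\infty$ is a section with parameter $q$. The two usual models agree after adjoining the $N$-th roots of unity, so this choice does not affect \'etaleness.

\subsection{Reducing forms with character}
Let $\psi$ be a character of $\Delta$, possibly trivial. Put $\OK \coloneqq \Z_{(p)}[\psi]$, with uniformizer $\pi$, and let $M_\psi$ be the set of forms in $M_2(N,\psi)$ with $q$-expansion in $\OK[[q]]$. Then $M_\psi/\pi M_\psi$ is a subspace of $\F_p[[q]]$.

\begin{proposition}\label{prop:reduction}
The $\OK$-module $M_\psi$ is free, and $M_\psi \otimes_\OK \CC = M_2(N,\psi)$. The subspace $\Mbar \coloneqq M_\psi/\pi M_\psi$ of $\F_p[[q]]$ does not depend on $\psi$, and $a_0$ is not identically zero on it.
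\end{proposition}

\begin{proof}
Work over $\OK$. Write $\phi \colon X_\Delta \to X_0(N)$ for the cover, $C$ for the sum of the two cusps of $X_0(N)$, and $g$ for the genus of $X_0(N)$. Let $\mathcal{L}$ be the subsheaf of $\phi_*\OK_{X_\Delta}$ on which $\Delta$ acts through $\psi$. By Theorem \ref{thm:Mazur}\ref{M:etale}, $\phi$ is a $\Delta$-torsor, so it is trivial \'etale locally. Thus $\mathcal{L}$ is a line bundle whose formation commutes with base change. As $\psi \equiv 1 \bmod \pi$, its restriction to the special fiber is the sheaf of $\Delta$-invariant functions, that is, the structure sheaf.

The sections of $\Omega^1(C) \otimes \mathcal{L}$ are the differentials on $X_\Delta$ that have at most simple poles at the cusps and transform by $\psi$. By the $q$-expansion principle \cite[\S 12.3]{DI}, the map $f \mapsto f\,dq/q$ identifies $M_\psi$ with this module of sections. This gives the first assertion, and a map
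\[
M_\psi/\pi M_\psi \longrightarrow H^0\bigl(X_0(N)_{\F_p}, \Omega^1(C)\bigr)
\]
that respects $q$-expansions. The bundle $\Omega^1(C)$ has degree $2g$. So its $H^1$ vanishes, and the map is an isomorphism onto a space that does not involve $\psi$. A line bundle of degree $2g$ also has no base points, so some section has a pole at $\infty$. That section has $a_0 \neq 0$.
\end{proof}

Taking $\psi = 1$ shows that $\Mbar = M_2(\Gamma_0(N);\Z_p) \otimes \F_p$, which is an $H$-module.

\subsection{The operator $\eta$}
The ring $H$ is the product of $\TT(N)$ and its other localizations. Consider the element of $H$ that is a generator of $I\,\TT(N)$ in the first factor and is $1$ in the others. Together with $p$ it generates $\m$. Changing it by an element of $pH$, we obtain a finite sum
\[
\eta = \sum_{N \nmid n} c_nT_n, \qquad c_n \in \Z, \qquad \text{with } \m = (p,\eta).
\]
We fix the integers $c_n$ from now on. Since $\eta \in \m$, we have
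\begin{equation}\label{eq:cn}
\sum c_n\sigma(n) \equiv 0 \bmod p.
\end{equation}
Let $e \in \Mbar$ be the reduction of the normalized Eisenstein series of level $\Gamma_0(N)$, so that $a_n(e) = \sigma(n)$ for $N \nmid n$.

\begin{lemma}\label{lem:eta}
The kernel of $\eta$ on $\Mbar$ is $\F_p\,e$. The characteristic polynomial of $\eta$ on $\Mbar$ vanishes at $0$ to order exactly $r$.
\end{lemma}

\begin{proof}
Clearly $\eta e = 0$. If $\eta f = 0$, then $\m f = 0$, so $a_n(f) = a_1(T_nf) = \sigma(n)a_1(f)$ for $N \nmid n$. Hence $f - a_1(f)e$ lies in $\F_p[[q^N]]$, and it vanishes by Theorem \ref{thm:Mazur}\ref{M:qN}.

The generalized kernel of $\eta$ is $\Mbar_\m$, whose dimension is the rank of $M_2(\Gamma_0(N);\Z_p)_\m$. There are no oldforms in weight $2$ and prime level, so by multiplicity one $M_2(\Gamma_0(N);\Q_p)$ is free of rank one over $H[1/p]$. That dimension is therefore $r$.
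\end{proof}

\section{The determinant formula}\label{sec:det}
We now lift $\eta$ to forms with nontrivial character and compare its Eisenstein and cuspidal eigenvalues. Let $\chi$ be a character of $\Delta$ of order $p^t > 1$, and put $\psi \coloneqq \chi^2$, which has the same order. Keep the notation $\OK$ and $\pi$, and write $M \coloneqq M_\psi$. Normalize the valuation $v$ of $\overline{\Q}_p$ by $v(\pi) = 1$, so that $v(p) = (p-1)p^{t-1}$. Define
\[
\eta_\chi \coloneqq \sum c_n\,\chi(n)^{-1}T_n \quad \text{on } M_2(N,\psi).
\]
By \eqref{eq:Hecke}, this operator preserves $M$ and induces $\eta$ on $M/\pi M = \Mbar$.

\subsection{Eisenstein series}
We have $M_2(N,\psi) = \CC E \oplus \CC E' \oplus S_2(N,\psi)$, where
\[
E \coloneqq \frac{L(-1,\psi)}{2} + \sum_{n \geq 1}\Bigl(\sum_{ad = n}\psi(d)\,d\Bigr)q^n,
\qquad
E' \coloneqq \sum_{n \geq 1}\Bigl(\sum_{ad = n}\psi(a)\,d\Bigr)q^n
\]
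are normalized eigenforms \cite[Theorem 4.6.2 and Proposition 5.2.3]{DS}. Both lie in $M$, because $L(-1,\psi) = \psi(\zeta) \in \OK$ by \cite[Theorem 4.2]{Washington}. Their $\eta_\chi$-eigenvalues are the complex conjugate numbers
\[
x \coloneqq \sum_n c_n\sum_{ad=n}\chi(d)\chi(a)^{-1}d,
\qquad
x' \coloneqq \sum_n c_n\sum_{ad=n}\chi(a)\chi(d)^{-1}d.
\]

\begin{lemma}\label{lem:x}
We have $v(x) = v(x') = v(x-x') = 1$.
\end{lemma}

\begin{proof}
The field $\Q(\chi)$ has only one prime above $p$, so $v(x) = v(x')$. This valuation is at least $1$ by \eqref{eq:cn}, so it suffices to show that $v(x-x') = 1$.

By Lemma \ref{lem:eta}, both $E$ and $E'$ reduce to $e$. Hence $D \coloneqq (E-E')/\pi$ lies in $M$. Choose a prime $\ell \not\equiv 1 \bmod p$ that is a primitive root modulo $N$. Then $a_\ell(D) = (\ell-1)(\psi(\ell)-1)/\pi$ is a unit, while $a_1(D) = 0$. So the reduction of $D$ is not a multiple of $e$, and $\eta$ does not kill it. Therefore
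\[
(\eta_\chi - x)D = \frac{x-x'}{\pi}\,E'
\]
is nonzero modulo $\pi$.
\end{proof}

\subsection{The cuspidal polynomial}
Write
\[
Q_\chi(X) \coloneqq \det\bigl(X - \eta_\chi \mid S_2(N,\psi)\bigr) = \sum_{i \geq 0} b_iX^i.
\]

\begin{lemma}\label{lem:Q}
Each $b_i$ lies in $\OK$, and $v(b_i)$ is even or infinite. Moreover $r \geq 2$, the coefficient $b_{r-2}$ is a unit, and $v(b_i) \geq 2$ for $i < r-2$.
\end{lemma}

\begin{proof}
The characteristic polynomial of $\eta_\chi$ on $M$ is $(X-x)(X-x')Q_\chi(X)$. Hence $Q_\chi \in \OK[X]$, and $X^2Q_\chi(X)$ reduces to the characteristic polynomial of $\eta$ on $\Mbar$. By Lemma \ref{lem:eta}, we get $r \geq 2$, $v(b_{r-2}) = 0$, and $v(b_i) > 0$ for $i < r-2$.

For $N \nmid n$, the Petersson adjoint of $T_n$ on $S_2(N,\psi)$ is $\psi(n)^{-1}T_n$ \cite[Theorem 5.5.3]{DS}. Thus $\chi(n)^{-1}T_n$ is self-adjoint, and so is $\eta_\chi$. The $b_i$ therefore lie in the real subfield of $\Q(\chi)$. Since $p$ is totally ramified in $\Q(\chi)$, the nonzero elements of this subfield have even valuation.
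\end{proof}

\subsection{The constant term as a determinant}

\begin{theorem}\label{thm:det}
We have $v(L(-1,\psi)) = 1 + v(Q_\chi(x))$.
\end{theorem}

\begin{proof}
Let $A \coloneqq x - \eta_\chi$, acting on $M$. The map $a_0 \colon M \to \OK$ is surjective by Proposition \ref{prop:reduction}; call its kernel $M^0$. Taking $m = 0$ in \eqref{eq:Hecke} gives $a_0(T_nf) = a_n(E)a_0(f)$, so $AM \subseteq M^0$. Both $AM$ and $M^0$ map onto hyperplanes of $\Mbar$, the former by Lemma \ref{lem:eta}. Nakayama's lemma now gives $AM = M^0$.

It follows that $\ker A$ has rank one. It contains $E$, and $a_1(E) = 1$, so $\ker A = \OK E$. Thus $A$ and $a_0$ induce isomorphisms
\[
M^0/AM^0 \xleftarrow{\ \sim\ } M/(M^0 + \OK E) \xrightarrow{\ \sim\ } \OK/a_0(E)\OK.
\]
Comparing lengths, we find $v(\det(A \mid M^0)) = v(L(-1,\psi))$. On the other hand $M^0 \otimes_\OK \CC = \CC E' \oplus S_2(N,\psi)$, so
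\[
\det(A \mid M^0) = (x-x')\,Q_\chi(x).
\]
Lemma \ref{lem:x} completes the proof.
\end{proof}

\section{Deducing rank criteria}\label{sec:criteria}
We keep the notation of Section \ref{sec:det}, in which $\chi$ is any nontrivial character of $\Delta$. After relating the determinant formula to $\ord(\bar\zeta)$, we read off the three theorems from the coefficients of $Q_\chi$.

\subsection{Relating $\ord(\bar\zeta)$ to the valuation of $Q_\chi(x)$}

\begin{lemma}\label{lem:ord}
For $m \in \{1,2,3\}$, we have $\ord(\bar\zeta) = m$ if and only if $v(Q_\chi(x)) = m-1$.
\end{lemma}

\begin{proof}
Let $1 \leq k \leq 4$. Since $v(p) \geq 4$, the character $\psi$ induces a surjection
\[
\F_p[(\Z/N\Z)^\times]/\mathcal{I}^k \longrightarrow \OK/\pi^k\OK.
\]
The target has dimension $k$ over $\F_p$. The source has dimension at most $k$, as $\mathcal{I}$ is principal with quotient $\F_p$. So the map is bijective, and $\bar\zeta \in \mathcal{I}^k$ if and only if $v(\psi(\zeta)) \geq k$. Now use $\psi(\zeta) = L(-1,\psi)$ and Theorem \ref{thm:det}.
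\end{proof}

\subsection{Recovering the criteria of Merel and Lecouturier}\label{subsec:AB}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
Since $v(x) = 1$, we have $Q_\chi(x) \equiv b_0 + b_1x \bmod \pi^2$. Lemma \ref{lem:Q} leaves three cases.
\begin{itemize}
\item If $r = 2$, then $b_0$ is a unit, so $v(Q_\chi(x)) = 0$.
\item If $r = 3$, then $v(b_0) \geq 2$ and $b_1$ is a unit, so $v(Q_\chi(x)) = 1$.
\item If $r \geq 4$, then $v(b_0) \geq 2$ and $v(b_1) \geq 2$, so $v(Q_\chi(x)) \geq 2$.
\end{itemize}
Both theorems follow from Lemma \ref{lem:ord}.
\end{proof}

\subsection{Newforms of level $N^2$}\label{subsec:twist}
Let $I_N \subset G_\Q$ be an inertia group at $N$, and let $\varepsilon$ be the $p$-adic cyclotomic character. We view characters of $\Delta$ as characters of $G_\Q$ through $\Q(\mu_N)$; note that $I_N$ surjects onto $\Delta$. A newform $f$ with character $\psi_f$ has a representation $\rho_f \colon G_\Q \to \GL_2(\overline{\Q}_p)$ with determinant $\psi_f\varepsilon$ and with trace $a_\ell(f)$ at $\Frob_\ell$ for almost all $\ell$. If the level of $f$ is a power of $N$, we write $f \otimes \chi$ for the newform with $n$-th coefficient $\chi(n)a_n(f)$ for $N \nmid n$. Its level is again a power of $N$, and its representation is $\rho_f \otimes \chi$.

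\begin{theorem}[Carayol \cite{Carayol86}]\label{thm:Carayol}
The exponent of $N$ in the level of a newform $f$ is the conductor exponent of $\rho_f$ at $N$, namely $2 - \dim \rho_f^{I_N}$ plus the Swan conductor.
\end{theorem}

\begin{lemma}\label{lem:twist}
Let $\FF_\chi \coloneqq \{F \in \FF : \rho_F|_{I_N} \cong \chi \oplus \chi^{-1}\}$.
\begin{enumerate}[label=(\roman*)]
\item\label{T:union} The set $\FF$ is the disjoint union of the $\FF_\chi$, where $\chi$ runs over the nontrivial characters of $\Delta$ up to inversion.
\item\label{T:bij} The map $f \mapsto f \otimes \chi^{-1}$ is a bijection from the newforms in $S_2(N,\chi^2)$ that are Eisenstein modulo $\pp$ onto $\FF_\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $F \in \FF$. The reduction of $\rho_F$ has semisimplification $1 \oplus \bar\varepsilon$, which is unramified at $N$. So $\rho_F|_{I_N}$ is tame and factors through the maximal pro-$p$ quotient of $I_N$. Let $\tau$ be a topological generator of this quotient, and let $\alpha^{\pm 1} \equiv 1 \bmod \pp$ be the eigenvalues of $\rho_F(\tau)$. Frobenius conjugates $\tau$ to $\tau^N$, so $\alpha^N = \alpha^{\pm1}$. Thus $\alpha$ is a root of unity whose order is a power of $p$ dividing $N^2-1$, and hence $\alpha^{p^s} = 1$. If $\alpha = 1$, then $I_N$ fixes a nonzero vector, and Theorem \ref{thm:Carayol} contradicts the fact that $F$ has level $N^2$. So $\alpha \neq \alpha^{-1}$, and $F \in \FF_\chi$ for the character $\chi$ of $\Delta$ with $\chi(\tau) = \alpha$. Disjointness is clear.

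(ii) Twisting by $\chi^{\pm1}$ preserves the property of being Eisenstein modulo $\pp$. If $F \in \FF_\chi$, then $(\rho_F \otimes \chi)|_{I_N} \cong \chi^2 \oplus 1$, so $F \otimes \chi$ has level $N$ and character $\chi^2$. Conversely, let $f \in S_2(N,\chi^2)$ be a newform. By Theorem \ref{thm:Carayol}, $\rho_f|_{I_N}$ is tame and fixes a line. Its determinant is $\chi^2 \neq 1$ and tame inertia is procyclic, so $\rho_f|_{I_N} \cong \chi^2 \oplus 1$. Hence $f \otimes \chi^{-1}$ has trivial character, inertia acts through $\chi \oplus \chi^{-1}$, and the level is $N^2$.
\end{proof}

The count in the next statement is the equidistribution result of \cite{LMP}.

\begin{corollary}\label{cor:count}
The set $\FF_\chi$ has $r-2$ elements. For $F \in \FF_\chi$, the number $x_F \coloneqq \sum c_na_n(F)$ is a root of $Q_\chi$ lying in $\pp$.
\end{corollary}

\begin{proof}
The newforms $f$ are a basis of $S_2(N,\chi^2)$, and $\eta_\chi$ acts on $f$ by $\sum c_na_n(f \otimes \chi^{-1})$. By Lemma \ref{lem:Q}, this eigenvalue lies in $\pp$ for exactly $r-2$ of them. In view of Lemma \ref{lem:twist}\ref{T:bij}, we must check that these are the ones that are Eisenstein modulo $\pp$.

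If $f$ is Eisenstein modulo $\pp$, then $a_n(f) \equiv \sigma(n)$ for $N \nmid n$, so the eigenvalue lies in $\pp$ by \eqref{eq:cn}. For the converse, note that $f \in M \otimes_\OK \overline{\Z}_p$, because $f$ has integral coefficients and a basis of $M$ stays linearly independent in $\F_p[[q]]$. If the eigenvalue lies in $\pp$, then $\eta$ kills the reduction of $f$ in $\Mbar \otimes \overline{\F}_p$. That reduction is $e$ by Lemma \ref{lem:eta}.
\end{proof}

\subsection{Higher rank}\label{subsec:C}

\begin{proof}[Proof of Theorem \ref{thmC}]
The hypothesis and Theorems \ref{thmA} and \ref{thmB} force $r \geq 4$. Fix $1 \leq t \leq s$, put $d \coloneqq \frac12(p-1)p^{t-1}(r-2)$, and let $\chi$ be any character of $\Delta$ of order $p^t$. By Lemmas \ref{lem:x} and \ref{lem:Q},
\[
Q_\chi(x) \equiv b_0 + b_2x^2 \bmod \pi^3,
\]
where $v(b_0) \geq 2$, and $b_2$ is a unit if and only if $r = 4$. If $v(b_0) > 2$, then Lemma \ref{lem:ord} shows that $\ord(\bar\zeta) = 3$ if and only if $r-1 = 3$, contrary to the hypothesis. So $v(b_0) = 2$.

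By Lemma \ref{lem:Q}, the Newton polygon of $Q_\chi$ begins with the segment from $(0,2)$ to $(r-2,0)$. Every root of $Q_\chi$ in $\pp$ therefore has valuation $2/(r-2) = v(p)/d$. For $F \in \FF_\chi$, the field $\Q_p(F)$ contains such a root, namely $x_F$. Its ramification index $e_F$ over $\Q_p$ is thus at least $d$.

By Lemma \ref{lem:twist}\ref{T:union}, the sets $\FF_1, \dots, \FF_s$ partition $\FF$, and $\FF_t$ is the disjoint union of the $\frac12(p-1)p^{t-1}$ sets $\FF_\chi$ with $\chi$ of order $p^t$. So $|\FF_t| = d > 0$ by Corollary \ref{cor:count}. The set $\FF_t$ is stable under $G_{\Q_p}$, since each $\gamma \in G_{\Q_p}$ preserves $\pp$ and $\rho_{\gamma(F)} \cong \gamma \circ \rho_F$. For every $F \in \FF_t$ we conclude that
\[
d \leq e_F \leq [\Q_p(F):\Q_p] = |G_{\Q_p} \cdot F| \leq |\FF_t| = d.
\]
Equality holds throughout. Hence $\FF_t$ is a single orbit, and $\Q_p(F)$ is totally ramified of degree $d$.
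\end{proof}

\begin{remark}
The number of orbits is the same if one uses conjugacy under $G_\Q$. Indeed, for $F \in \FF_\chi$, the only characters of $\Delta$ that twist $F$ to level $N$ are $\chi^{\pm 1}$, by Theorem \ref{thm:Carayol}. Their order is unchanged when $F$ is conjugated, so forms in different sets $\FF_t$ are not conjugate over $\Q$.
\end{remark}

\end{document}
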